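\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[$G_2$ metrics with no closed form]{General $G_2$ metrics on some twisted connected sums have no closed form}
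\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $M$ be a closed, simply connected $7$-manifold, and let $\M(M)$ be the
space of torsion-free $G_2$-structures on $M$ up to isotopy. Each point of
$\M(M)$ gives a Ricci-flat metric with holonomy $G_2$, and Joyce showed that
$\M(M)$, when nonempty, is a manifold of dimension $b_3(M)$ \cite{joyce}.

On noncompact manifolds such metrics can sometimes be written down: the
complete metrics of Bryant and Salamon are given by radicals \cite{bs}. The
compact examples \cite{joyce} \cite{kovalev} \cite{chnp} \cite{jk} all come
from perturbation arguments, and it has remained open whether they too can be
given by a formula. The corresponding question for Calabi--Yau metrics is
surveyed in \cite{douglas}. For K3 surfaces there are now expressions by
infinite series \cite{ktz} \cite{fxy}.

We show that in general there is no finite formula. We allow any local
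coordinates, and a formula may use arbitrary analytic functions of one or two
variables, as well as algebraic, abelian and holonomic functions of any number
of variables (see \S\ref{sec:closed}). A property holds at a \emph{very
general} point of a connected real-analytic manifold if it holds outside the
zero sets of countably many nonzero real-analytic functions.

\begin{bigthm}
\label{thm:main}
Choose two deformation types of Fano threefolds, possibly equal, from the
following seven: $\PP^3$, the del Pezzo threefolds of degree $2$ and $4$, and
the prime Fano threefolds of degree $4$, $8$, $12$ and $16$. There is a
twisted connected sum $M$ built from threefolds of these types, and a
connected component of $\M(M)$, whose very general metric has no closed form
in any local chart.
\end{bigthm}

In particular, no formula describes an open subset of this component. The
theorem does not exclude formulas at special points, and it does not cover all
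known compact $G_2$ manifolds.

Here is an outline of the argument. If a metric has a closed form, then its
curvature and the first $k$ derivatives of its curvature take values in an
algebraic variety of dimension $O(k^2)$. We show that the dimension is at
least cubic in $k$, by passing to two limits. Stretching the neck of $M$
produces a Ricci-flat K3 surface. The matching condition for the two halves of
$M$ fixes a complex structure on this surface, which we arrange to be that of
a Kummer surface. Shrinking its sixteen exceptional curves then produces the
Green's function of a flat torus. Finally, when the Green's function is
continued in an imaginary direction, its jets accumulate on the image of an
infinite-dimensional torus, and this image is Zariski dense in the space of
harmonic jets.

\section{Closed forms}
\label{sec:closed}

Let $f=(f_1,\dots,f_r)$ be holomorphic germs at a point of $\C^m$. We write
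$\theta_k(f)$ for the transcendence degree over $\C$ of the field generated by
their partial derivatives of order at most $k$. Equivalently, $\theta_k(f)$ is
the dimension of the Zariski closure of the set of values of these
derivatives.

Consider the smallest class of germs, in all dimensions, that contains
\begin{enumerate}
\item every germ in one or two variables, and
\item every germ $f$ for which $\theta_k(f)$ is bounded,
\end{enumerate}
and that is closed under composition, partial differentiation, integration of
closed $1$-forms, and solving $f(x,u)=0$ for $u=(u_1,\dots,u_s)$ by the
implicit function theorem. We say that these germs \emph{have a closed form}.
Item (1) includes the arithmetic operations, the elementary functions, the
gamma and zeta functions, modular forms and Painlev\'e transcendents. Item (2)
includes algebraic, abelian and holonomic functions. A Riemannian metric has a
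closed form in a chart if its coefficients are the restrictions to $\R^m$ of
such germs.

\begin{lem}
\label{lem:closed}
If $f_1,\dots,f_r$ have closed forms, then $\theta_k(f)=O(k^2)$.
\end{lem}

\begin{proof}
The estimate holds for (1) and (2), and it passes from individual germs to
finite tuples. It is clearly preserved by differentiation and integration.
The derivatives of $F\circ f$ of order at most $k$ are polynomials in those of
$f$ and in the functions $(\partial^\alpha F)\circ f$ with $|\alpha|\le k$, so
$\theta_k(F\circ f)\le\theta_k(F)+\theta_k(f)$. If $u$ is defined implicitly,
its derivatives of order $1,\dots,k$ are rational in the functions
$(\partial^\alpha f)(x,u(x))$ with $|\alpha|\le k$, so
$\theta_k(u)\le\theta_k(f)+s$.
\end{proof}

\begin{remark}
Counting derivatives in order to exclude superpositions of functions of fewer
variables is a method of Hilbert and Ostrowski \cite{ostrowski}. The growth of
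$\theta_k$ is the subject of Kolchin's theory of differential dimension
\cite{kolchin}. Infinite series such as those of \cite{ktz} and \cite{fxy} are
not closed forms in our sense.
\end{remark}

\section{Curvature jets}

Let $g$ be a Ricci-flat metric on a connected oriented $m$-manifold, with
curvature tensor $R$. Each oriented orthonormal frame determines a point
\[
 (R,\nabla R,\dots,\nabla^kR)\in
 \E_k=\bigoplus_{j=0}^k(\R^m)^{\otimes(j+4)}.
\]
Let $\J_k(g)\subset\E_k$ be the set of these points, and let $\tau_k(g)$ be
the dimension of its Zariski closure. Thus $\tau_k(g)$ is the largest number
of coordinates on $\E_k$ that are algebraically independent on $\J_k(g)$. It
does not change if $g$ is rescaled or the orientation is reversed.

\begin{lem}
\label{lem:tau}
If $g$ has a closed form in some chart, then $\tau_k(g)=O(k^2)$.
\end{lem}

\begin{proof}
Apply the Gram--Schmidt process to the coordinate frame. The components of
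$R,\dots,\nabla^kR$ in the resulting frame are algebraic functions of the
derivatives of the $g_{ij}$ of order at most $k+2$. So the part of $\J_k(g)$
that comes from a small open set lies in a variety of dimension at most
$\theta_{k+2}((g_{ij}))+\dim\SO(m)$. A Ricci-flat metric is real-analytic in
harmonic coordinates \cite{dk}, and the frame bundle is connected. Hence all
of $\J_k(g)$ lies in the same variety, and Lemma \ref{lem:closed} applies.
\end{proof}

Suppose that each point $b$ of a connected real-analytic manifold $B$
determines a closed Ricci-flat manifold with metric $g_b$. We call this an
\emph{analytic family} if, for every $\ell$, it is given locally on $B$ and up
to isometry by a real-analytic map into the $C^\ell$ metrics on a fixed
manifold.

We need two examples. The first is the family of Yau's Ricci-flat metrics
\cite{yau} on a fixed K3 surface, parametrized by the K\"ahler cone. The
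second is a connected component of $\M(M)$, with the local coordinates given
by the cohomology class of the $G_2$-structure \cite[\S10.4]{joyce}. In both
cases the nearby metrics are obtained by applying the implicit function
theorem to a real-analytic map of H\"older spaces, so the family is analytic.

\begin{lem}
\label{lem:limit}
Let $\{g_b\}_{b\in B}$ be an analytic family and let $\Sigma\subset\E_k$.
Suppose that there are $b_i\in B$ and $c_i>0$ such that every point of
$\Sigma$ is a limit of points of $c_i\J_k(g_{b_i})$ as $i\to\infty$. Then for
very general $b$, the number $\tau_k(g_b)$ is at least the dimension of the
Zariski closure of $\Sigma$.
\end{lem}

\begin{proof}
Choose a maximal set of coordinates $x_1,\dots,x_r$ that are algebraically
independent on $\Sigma$. For each $D$, regard the monomials of degree at most
$D$ in these coordinates as functions on the frame bundle of $g_b$, and let
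$\Gamma_D(b)$ be their Gram determinant in $L^2$. The function $\Gamma_D$ is
real-analytic on $B$, and it vanishes exactly when $x_1,\dots,x_r$ satisfy a
relation of degree at most $D$ on $\J_k(g_b)$.

The monomials are linearly independent on some finite subset of $\Sigma$. For
large $i$ they are therefore independent on $c_i\J_k(g_{b_i})$, and so on
$\J_k(g_{b_i})$. Hence $\Gamma_D$ is not identically zero. Away from the zeros
of all the $\Gamma_D$ we have $\tau_k(g_b)\ge r$.
\end{proof}

\section{Green's functions of flat tori}
\label{sec:green}

Let $\Lambda$ be a lattice in a $4$-dimensional Euclidean space, and let $G$
be its Green's function: the $\Lambda$-periodic distribution of mean zero for
which $\Delta G$ differs by a constant from the sum of the unit masses at the
points of $\Lambda$.

Fix a hyperplane $H$ spanned by lattice vectors. Put
$\Lambda_0=\Lambda\cap H$ and $\Xi=\Hom(\Lambda_0,2\pi\Z)\subset H^*$. Let
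$\Pi$ consist of one vector from each pair $\pm\rho$ of primitive vectors of
$\Xi$. We say that the metric is \emph{nonresonant} if the lengths $|\rho|$,
for $\rho\in\Pi$, are linearly independent over $\Q$.

\begin{lem}
\label{lem:nonres}
For any lattice $\Lambda\subset\C^2$ and any such $H$, there is a nonresonant
Hermitian metric on $\C^2$.
\end{lem}

\begin{proof}
Choose linear coordinates with $H=\{\im z_1=0\}$, and consider the metrics
$|dz_1|^2+\alpha^{-1}|dz_2-\beta\,dz_1|^2$ with $\alpha>0$ and $\beta\in\C$.
A covector on $H$ has the form $\xi=u\,dz_1+\re(\bar v\,dz_2)$ with $u\in\R$
and $v\in\C$, and
\[
 |\xi|^2=\alpha|v|^2+\bigl(u+\re(\bar v\beta)\bigr)^2 .
\]
As a polynomial in $\alpha$, $\re\beta$ and $\im\beta$, this is irreducible if
$v\ne0$ and constant if $v=0$. Two of these polynomials are proportional only
if the covectors are. The functions $|\rho|$, for $\rho\in\Pi$, are therefore
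square roots of polynomials in distinct square classes, and so they are
linearly independent over $\C$. Each rational relation among them holds only
on a null set of parameters.
\end{proof}

Fix $k$, and let $\HH$ be the space of complex harmonic polynomials whose
terms have degrees between $4$ and $k+4$. For $x\notin\Lambda$, let $J(x)$ be
the part of the Taylor series of $G$ at $x$ in these degrees. Since $\Delta G$
is constant near $x$, we have $J(x)\in\HH$.

\begin{thm}
\label{thm:green}
If the metric is nonresonant, then the image of $J$ is Zariski dense in $\HH$.
\end{thm}

\begin{proof}
Use orthogonal coordinates $(y,t)\in H\times\R$, and write
$\Lambda=\Lambda_0+\Z(y_0,a)$ with $a>0$. For $\xi\in\Xi\setminus\{0\}$, the
Fourier coefficient of $G$ at $e^{i\xi(y)}$ is
\[
 -\frac{1}{2|\xi|\operatorname{vol}(H/\Lambda_0)}
 \sum_{n\in\Z}e^{-in\xi(y_0)}e^{-|\xi||t-na|}.
\]
Summing the geometric series, we find that for $0<t<a$,
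\begin{equation}
\label{eqn:fourier}
 G(y,t)=G_0(t)+\sum_{\xi\ne0}
 \left(A_\xi e^{-|\xi|t}+B_\xi e^{-|\xi|(a-t)}\right)e^{i\xi(y)},
\end{equation}
where $G_0$ is a quadratic polynomial, and $|\xi A_\xi|$ and $|\xi B_\xi|$ are
bounded above and below by positive constants. The series
\eqref{eqn:fourier} continues $G$ holomorphically to the convex tube
$|\im y|<\min(\re t,\,a-\re t)$. The Zariski closure $Z$ of the image of $J$
therefore contains $J(y,t)$ for every point of this tube.

Put $t_0=a/4$, and fix $\eta\in H$ with $0<|\eta|<t_0$. Choose the signs in
$\Pi$ so that $\rho(\eta)\ge0$ for all $\rho\in\Pi$. The complex covectors
$\zeta_\xi^\pm=i\xi\pm|\xi|\,dt$ are null, and for any null covector $\zeta$
we set
\[
 e(\zeta)=\sum_{j=4}^{k+4}\zeta^j/j!\in\HH .
\]
Grouping the frequencies in \eqref{eqn:fourier} by the lines that they span
gives
\[
 J(-i\eta,\,t_0+is)=\sum_{\rho\in\Pi}F_\rho(|\rho|s)\qquad(s\in\R),
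\]
where
\begin{multline*}
 F_\rho(\vartheta)=\sum_{r\in\Z\setminus\{0\}}e^{r\rho(\eta)}
 \Bigl(A_{r\rho}\,e^{-|r|(|\rho|t_0+i\vartheta)}\,e(\zeta^-_{r\rho})\\
 +B_{r\rho}\,e^{-|r|(|\rho|(a-t_0)-i\vartheta)}\,e(\zeta^+_{r\rho})\Bigr).
\end{multline*}
Each $F_\rho$ is $2\pi$-periodic and holomorphic near $\R$, and
$\sum_\rho\sup_\R\|F_\rho\|$ is finite. By nonresonance and Kronecker's
theorem, the line $s\mapsto(|\rho|s)_{\rho\in\Pi}$ is dense in
$(\R/2\pi\Z)^\Pi$. Hence
\begin{equation}
\label{eqn:torus}
 \sum_{\rho\in\Pi}F_\rho(\vartheta_\rho)\in Z
 \quad\text{for every choice of real numbers }\vartheta_\rho .
\end{equation}

We claim that the vectors $F_\rho'(0)$ span $\HH$. Suppose that a nonzero
linear form $\lambda$ annihilates all of them. Write
$\lambda(e(\zeta))=\sum_j\sigma_j(\zeta)$, with $\sigma_j$ homogeneous of
degree $j$. The $j$th powers of null covectors span the harmonic polynomials
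of degree $j$. So there is a largest $j$ for which $\sigma_j$ does not vanish
identically on the null cone. An open subset of the real unit sphere in $H^*$
is Zariski dense in the complex one, so we can find a real unit covector
$\xi_0$ with $\xi_0(\eta)>0$ and $\sigma_j(i\xi_0-dt)\ne0$.

Now let $\rho\to\infty$ in $\Pi$ with $\rho/|\rho|\to\xi_0$. The dominant term
of $F'_\rho(0)$ is the $A$-term with $r=1$. Indeed, up to polynomial factors,
the $A$-term with $r=-1$ is smaller by $e^{-2\rho(\eta)}$; those with
$|r|\ge2$ are smaller by at least $e^{-(|r|-1)(t_0-|\eta|)|\rho|}$; and each
$B$-term is smaller than the corresponding $A$-term by $e^{-|r||\rho|a/2}$.
Thus, for some $c>0$,
\[
 F'_\rho(0)=-iA_\rho\,e^{\rho(\eta)-|\rho|t_0}
 \left(e(\zeta_\rho^-)+O(e^{-c|\rho|})\right).
\]
It follows that $\lambda(e(\zeta^-_\rho))\to0$. But
$|\rho|^{-j}\lambda(e(\zeta^-_\rho))\to\sigma_j(i\xi_0-dt)\ne0$. This proves
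the claim.

Choose $\rho_1,\dots,\rho_N$ so that the $F'_{\rho_i}(0)$ form a basis of
$\HH$, and set the other $\vartheta_\rho$ equal to zero in \eqref{eqn:torus}.
The resulting map $(\C^N,0)\to\HH$ is a local biholomorphism. It sends real
points into $Z$, and so it sends a neighborhood of $0$ into $Z$. Therefore
$Z=\HH$.
\end{proof}

\begin{remark}
The use of Kronecker's theorem to vary the phases of a Dirichlet series
independently is due to Bohr \cite{bohr}. That a Dirichlet series with
infinitely many independent exponents satisfies no algebraic ordinary
differential equation goes back to Ostrowski \cite{ostrowski}. Theorem
\ref{thm:green} is a version of this principle in several variables.
\end{remark}

\section{Kummer surfaces}

Let $A=\C^2/\Lambda$ be a complex torus, and let $A^\circ$ be the complement
of its sixteen $2$-torsion points. Let $p:\tilde A\to A$ be the blow-up of
these points, and let $q:\tilde A\to X=\tilde A/\{\pm1\}$ be the quotient map.
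Then $X$ is a K3 surface, the \emph{Kummer surface} of $A$, with exceptional
curves $E_1,\dots,E_{16}$.

Fix a flat K\"ahler form $\omega_0$ on $A$, and define
$\kappa_0\in H^{1,1}(X,\R)$ by $q^*\kappa_0=p^*[\omega_0]$. For small
$\eps>0$, the class $\kappa_\eps=\kappa_0-\eps\sum[E_i]$ is K\"ahler. Let
$\omega_\eps$ be the pullback to $A^\circ$ of its Ricci-flat representative.

We use the following result on degenerations of the K\"ahler class.

\begin{thm}[{Collins--Tosatti, \cite[Thm.~1.6]{ct}}]
\label{thm:ct}
Suppose that K\"ahler classes on a compact Calabi--Yau $n$-fold converge to a
class $\kappa_0$ with $\kappa_0^n>0$. Then their Ricci-flat representatives
converge smoothly to a K\"ahler form, locally on the complement of the
positive-dimensional subvarieties on which $\kappa_0$ has volume zero.
\end{thm}

In our case those subvarieties are the $E_i$, so $\omega_\eps$ converges in
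$C^\infty_{\mathrm{loc}}(A^\circ)$. We need the first correction to the limit.

\begin{lem}
\label{lem:kummer}
Along a sequence $\eps\to0$ we can write
$\omega_\eps=\omega_0+\delta\,\ddb\psi_\eps$ on $A^\circ$, where
$\delta=\delta(\eps)>0$ tends to zero, and $\psi_\eps$ converges in
$C^\infty_{\mathrm{loc}}(A^\circ)$ to a positive multiple of the Green's
function of the lattice $\frac12\Lambda$.
\end{lem}

\begin{proof}
The form $dz_1\wedge dz_2$ descends to a holomorphic volume form on $X$. Hence
$\omega_\eps^2=c^2\omega_0^2$, where $c>0$ is given by
$c^2=\kappa_\eps^2/\kappa_0^2=1-32\eps^2/\kappa_0^2$. Put $\delta=1-c$.
Applying $p_*q^*$ to the Ricci-flat form gives a closed positive current on
$A$ in the class $[\omega_0]$ that extends $\omega_\eps$. Write it as
$\omega_0+\delta\,\ddb\psi_\eps$, where $\psi_\eps$ has mean zero.
Translations by $2$-torsion points induce automorphisms of $X$ that fix
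$\kappa_\eps$. By uniqueness of the Ricci-flat form, they preserve
$\psi_\eps$.

The inequality of arithmetic and geometric means gives
$\omega_\eps\wedge\omega_0\ge c\,\omega_0^2$ on $A^\circ$. As the current is
positive, this holds in the sense of measures on $A$. So
\[
 \mu_\eps=\ddb\psi_\eps\wedge\omega_0+\omega_0^2
 =\delta^{-1}\left(\omega_\eps\wedge\omega_0-c\,\omega_0^2\right)
\]
is a positive measure, of total mass $\int_A\omega_0^2$. Up to a constant
factor, $\psi_\eps$ is the convolution of $\mu_\eps$ with the Green's function
of $A$, which is integrable. Along a sequence, then, $\psi_\eps\to\psi$ in
$L^1(A)$, and $\mu=\ddb\psi\wedge\omega_0+\omega_0^2$ is a positive measure of
the same mass. In particular $\omega_\eps\to\omega_0$ weakly, and by Theorem
\ref{thm:ct} the convergence is smooth on $A^\circ$.

On $A^\circ$, the equation $\omega_\eps^2=c^2\omega_0^2$ can be written as
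\[
 \ddb\psi_\eps\wedge(\omega_\eps+\omega_0)=-(1+c)\,\omega_0^2 .
\]
This is a linear elliptic equation for $\psi_\eps$ whose coefficients converge
smoothly. By interior estimates, $\psi_\eps\to\psi$ in
$C^\infty_{\mathrm{loc}}(A^\circ)$, and in the limit the equation says that
$\mu=0$ on $A^\circ$. So $\mu$ is a nonzero measure on the $2$-torsion points,
and by symmetry it gives them equal masses.
\end{proof}

\begin{remark}
The description of these metrics as flat orbifolds with Eguchi--Hanson spaces
glued in is due to Gibbons and Pope \cite{gp} and Page \cite{page}; see
\cite{donaldson} and \cite{fxy} for analytic treatments. The Green's function
is the correction that this description predicts. The argument above
identifies it without any gluing estimates.
\end{remark}

Define
\[
 d_k=\sum_{j=0}^k(j+1)(j+5),
\]
so that $d_k\sim k^3/3$.

\begin{thm}
\label{thm:kummer}
Let $X$ be any Kummer surface. The Ricci-flat metric $g$ in a very general
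K\"ahler class on $X$ satisfies $\tau_k(g)\ge d_k$ for all $k$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:nonres}, we may choose $\omega_0$ to be nonresonant for
$\frac12\Lambda$. Use linear coordinates that are unitary for $\omega_0$.
Linearizing the curvature of $\omega_0+\ddb P$ at the origin gives a linear
map $L:\HH\to\E_k\otimes\C$. Up to constant factors, the components of $L(P)$
are the derivatives of order at most $k$ of the functions
$\partial_a\bar\partial_b\partial_c\bar\partial_dP$, evaluated at $0$. The
kernel of $L$ is thus spanned by the harmonic polynomials of bidegree $(r,s)$
with $r\le1$ or $s\le1$. The harmonic polynomials of bidegree $(r,s)$ on
$\C^2$ form a space of dimension $r+s+1$, and there are $j+1$ bidegrees with
$r,s\ge2$ and $r+s=j+4$. So $L$ has rank $d_k$.

Fix $x\in A^\circ$, and orthonormalize the coordinate frame at $x$ with
respect to $\omega_\eps$. By Lemma \ref{lem:kummer}, the corresponding point
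of $\E_k$ is
\[
 C\delta\,L(J(x))+o(\delta),
\]
where $J$ is the jet of the Green's function of $\frac12\Lambda$, and $C>0$
does not depend on $x$. By Theorem \ref{thm:green}, the set
$\Sigma=L(J(A^\circ))$ has Zariski closure of dimension $d_k$. Now apply Lemma
\ref{lem:limit} to the K\"ahler cone of $X$, for each $k$.
\end{proof}

\section{Twisted connected sums}

Let $Y$ be a smooth Fano threefold of one of the seven types in Theorem
\ref{thm:main}. It has Picard rank one, and $|-K_Y|$ has no base points. The
ample generator of $\Pic Y$ restricts to a class $h$ on any smooth
anticanonical K3 surface $S\subset Y$. In the order in which the types were
listed, $h^2$ equals $4$; $4$, $8$; $4$, $8$, $12$, $16$. In each case we can
write $h^2=4m$.

Blow up a smooth curve cut out on $S$ by a second anticanonical divisor, and
remove the proper transform of $S$. The resulting threefold $V$ is simply
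connected. For each Ricci-flat metric on $S$ whose class is a positive
multiple of $h$, it carries a Calabi--Yau metric asymptotic to
$S\times S^1\times\R^+$ \cite{hhn} \cite[Thm.~3.4]{chnp}.

Suppose that we have two such pairs $S_\pm\subset Y_\pm$. We say that they
\emph{match} if $S_+$ and $S_-$ arise from one hyperk\"ahler structure
$(\omega_1,\omega_2,\omega_3)$ on a $4$-manifold, with metric $g_S$, in the
following way:
\begin{equation}
\label{eqn:match}
\begin{aligned}
 &S_+\text{ has K\"ahler form }\omega_1\text{ and holomorphic form }
   \omega_2+i\omega_3,\\
 &S_-\text{ has K\"ahler form }\omega_2\text{ and holomorphic form }
   \omega_1-i\omega_3,
\end{aligned}
\end{equation}
and the two K\"ahler classes are multiples of $h_+$ and $h_-$. The
\emph{twisted connected sum} $M$ is formed by truncating $S^1\times V_+$ and
$S^1\times V_-$ at distance $T$ and gluing them, with the two circle factors
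exchanged.

\begin{thm}[{Kovalev, \cite{kovalev}; see also \cite[Thm.~3.12]{chnp} and \cite{nordstrom}}]
\label{thm:tcs}
If $S_\pm\subset Y_\pm$ match, then $M$ is simply connected, and for all large
$T$ it carries a torsion-free $G_2$-structure that is exponentially close in
$T$ to the glued structure. These structures form a continuous path in
$\M(M)$.
\end{thm}

Let $g_T$ denote the associated metrics. Near the middle of the neck, the
glued structure is exponentially close to the cylindrical one. So $g_T$, based
at a point in the middle of the neck, converges to the product of $g_S$ with a
flat metric on $S^1\times S^1\times\R$. Since the $g_T$ are Ricci-flat,
elliptic regularity in harmonic coordinates shows that the convergence is
smooth.

To find matching pairs, we need to know which K3 surfaces lie in Fano
threefolds of a given type. Let $h$ be a primitive vector of square $4m$ in
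the K3 lattice, and let
\[
 D_h=\{[w]\in\PP(h^\perp\otimes\C)\mid w^2=0,\ w\cdot\bar w>0\}
\]
be its period domain, which has dimension $19$.

\begin{thm}[{Beauville, \cite{beauville}; see \cite[Prop.~6.9]{chnp}}]
\label{thm:beauville}
Fix one of the seven types with $h^2=4m$. Outside a locally finite union of
proper analytic subsets, every point of $D_h$ is the period of a smooth
anticanonical K3 surface in a threefold of that type.
\end{thm}

\section{Matching}

In \eqref{eqn:match}, the classes of $\omega_1$ and $\omega_2$ are multiples
of integral classes. The K3 surface with holomorphic form
$\omega_1+i\omega_2$ therefore has Picard rank $20$, and its complex structure
cannot be varied. This is why Theorem \ref{thm:kummer} was proved for every
Kummer surface. The next lemma adapts the matching argument of \cite{kovalev}
and \cite[\S6]{chnp}.

\begin{lem}
\label{lem:match}
For any two of the seven types, there are matching pairs $S_\pm\subset Y_\pm$
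of those types such that $\tau_k(g_S)\ge d_k$ for all $k$.
\end{lem}

\begin{proof}
Let $4m_+$ and $4m_-$ be the degrees attached to the two types. On
$\R^4/\Z^4$, consider the primitive integral classes
\[
 \alpha_+=dx_1\wedge dx_2+m_+\,dx_3\wedge dx_4,\qquad
 \alpha_-=dx_1\wedge dx_3+m_-\,dx_4\wedge dx_2 .
\]
They are orthogonal, and $\alpha_\pm^2=2m_\pm$. So
$\alpha_+/\sqrt{m_+}+i\alpha_-/\sqrt{m_-}$ is the holomorphic $2$-form of a
complex torus $A$. Let $X$ be its Kummer surface. The map $q_*p^*$ doubles
intersection numbers and embeds $H^2(A,\Z)$ primitively in $H^2(X,\Z)$
\cite[\S VIII.5]{bhpv}. The classes $h_\pm=q_*p^*\alpha_\pm$ are thus
primitive and orthogonal, with $h_\pm^2=4m_\pm$. Moreover $X$ has a
holomorphic form $\omega_1+i\omega_2$ with
\[
 [\omega_1]=h_+/\sqrt{m_+},\qquad[\omega_2]=h_-/\sqrt{m_-},
\]
and $H^{1,1}(X,\R)=\langle h_+,h_-\rangle^\perp$.

Let $\kappa$ be a K\"ahler class on $X$ with $\kappa^2=4$, and let $\omega_3$
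be its Ricci-flat representative. Then $(\omega_1,\omega_2,\omega_3)$ is a
hyperk\"ahler structure. Define $S_\pm$ by \eqref{eqn:match}. For almost every
such $\kappa$, the following three conditions hold.
\begin{enumerate}
\item We have $\tau_k(g_S)\ge d_k$ for all $k$.
\item No nonzero integral class in $H^{1,1}(X,\R)$ is orthogonal to $\kappa$.
\item The periods of $S_\pm$ in $D_{h_\pm}$ avoid the exceptional sets of
Theorem \ref{thm:beauville}.
\end{enumerate}
Condition (1) follows from Theorem \ref{thm:kummer} and the scale invariance
of $\tau_k$, and (2) excludes countably many hyperplanes. For (3), note that
the periods $[\,h_-/\sqrt{m_-}+i\kappa\,]$ of $S_+$ fill out a real-analytic,
totally real submanifold of $D_{h_+}$ of real dimension $19$. A proper complex
analytic subset meets it in a null set. The same argument applies to $S_-$.

Fix such a $\kappa$. A class $v\in\Pic S_+$ is orthogonal to $h_-$ and to
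$\kappa$. Hence $4m_+v-(v\cdot h_+)h_+$ is an integral class in
$H^{1,1}(X,\R)$ orthogonal to $\kappa$, and it vanishes by (2). So
$\Pic S_+=\Z h_+$, and likewise $\Pic S_-=\Z h_-$. By (3) and the Torelli
theorem, $S_\pm$ is isomorphic to an anticanonical surface in a threefold
$Y_\pm$ of the required type. Its polarization there is an ample class of
square $4m_\pm$, and so it equals $h_\pm$.
\end{proof}

\section{Transcendence}

Since $d_k$ grows cubically, Lemma \ref{lem:tau} reduces Theorem
\ref{thm:main} to the following statement.

\begin{thm}
\label{thm:final}
Let $M$ be the twisted connected sum of the pairs in Lemma \ref{lem:match},
and let $\M$ be the component of $\M(M)$ that contains the metrics $g_T$. Then
a very general metric $g$ in $\M$ satisfies $\tau_k(g)\ge d_k$ for all $k$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:tcs}, the $g_T$ do lie in a single component. Fix $k$, and
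let $\Sigma\subset\E_k$ be the set of curvature jets of the product
$S\times S^1\times S^1\times\R$ in frames whose first four vectors are an
oriented frame of $S$. This set is the image of $\J_k(g_S)$ under an injective
linear map, so its Zariski closure has dimension at least $d_k$.

The smooth convergence in the neck shows that every point of $\Sigma$ is a
limit of points of $\J_k(g_T)$ as $T\to\infty$. Lemma \ref{lem:limit}, applied
to the analytic family $\M$ with all $c_i=1$, gives $\tau_k(g)\ge d_k$ for
very general $g$. There are only countably many $k$, so the theorem follows.
\end{proof}

The bound can also be stated without reference to frames or charts.

\begin{cor}
For a very general metric in $\M$, the scalar polynomial invariants of
$R,\nabla R,\dots,\nabla^kR$ include at least $d_k-21$ algebraically
independent functions on $M$.
\end{cor}

\begin{proof}
The real points of the Zariski closure of $\J_k(g)$ form an
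$\SO(7)$-invariant algebraic set of dimension at least $d_k$. Invariant
polynomials separate the orbits of $\SO(7)$ on $\E_k$, and these orbits have
dimension at most $21$. So the image of this set under a generating system of
invariants has dimension at least $d_k-21$. Any polynomial relation among the
invariants on $M$ holds on that image.
\end{proof}

\begin{remark}
Bryant showed that local metrics with holonomy $G_2$ depend on six functions
of six variables \cite{bryant}. This suggests that $\tau_k$ has order $k^6$ at
a very general point of $\M$. Our argument gives only the order $k^3$.
\end{remark}

\end{document}
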